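# Fair division of an indivisible mixed manna under arbitrary preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A manna of indivisible items must be handed out in full. Preferences over bundles are arbitrary: an item may be good for one agent and bad for another, and its sign may change with the rest of the bundle. Whether some allocation is always *envy-free up to one item* (EF1) is an open question.

We prove that the answer is yes after replication. For every problem with integer-valued utilities there is an integer $K$ such that, with $K$ copies of each agent and of each item, the whole manna can be allocated in an EF1 way. Every agent also gets a fair share, up to one item.

The proof is competitive. Under a positive budget, agents keep their demands. Under a negative budget, each agent receives her demand plus one negatively priced item. Ordering agents by wealth lets us pass continuously from one regime to the other.

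Without replication, if agents prefer bundles of at most $\sigma$ units to larger ones, we obtain EF1 while clearing each market to within $2\sigma+1$ units. The outcome is efficient up to one item per agent, and this qualification cannot be removed.

## 1 Introduction and main result

Courses to teach, night shifts and the contents of an estate come in whole units and cannot be thrown away. What a unit is worth depends on what comes with it. A second section of a course may be welcome and a third one oppressive. A piano is a burden without the house.

Bogomolnaia, Moulin, Sandomirskiy and Yanovskaya [11] showed how to divide such a *mixed manna* when it is divisible and utilities are concave and homothetic. A competitive division always exists, it is envy-free, and the common budget is positive, null or negative according to the problem. We drop divisibility, concavity and homotheticity.

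The standard test of fairness for indivisible items is EF1: any envy must vanish once a single item is deleted, either from the envious agent's bundle or from the envied one. EF1 can be met when each agent is able to sort the items, once and for all, into goods and bads [2, 9, 16]. Little is known beyond that domain, and existence under arbitrary preferences is recorded as open in [6, 8].

**Main result.** *Fix any agents, any items, and any integer-valued utilities over bundles. There is an integer $K_0$ such that, whenever $K$ is a multiple of $K_0$, the problem with $K$ copies of each agent and of each item has an EF1 allocation of the entire manna.*

Nothing is discarded or added, and no agent is exempted. Replication does not make equal split available, because the supply per head does not change. To our knowledge this is the first EF1 existence theorem that allows any number of distinct preferences and puts no restriction on signs, monotonicity or complementarities.

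The argument turns on the sign of the budget, as does the theorem of [11]. Give the agents almost equal budgets and let each buy her favorite bundle.

If budgets are positive, a bundle that I can barely not afford becomes affordable once its dearest item is deleted. This is Budish's proof of EF1 [12]. It fails when budgets are negative, since deleting a chore makes a bundle *less* affordable.

Our remedy is to *load* the agents: after choosing, each receives one extra item of negative price. Every loaded bundle is then cheap enough for everyone. An agent who deletes her load is back at her demand, and envies nobody.

The two devices do not mix freely, yet a fixed point argument must connect them. We show that they coexist if *the richest agents are loaded first*. A vanishing tax on large bundles deals with unbounded demands.

We do not settle the unreplicated question, the case $K=1$. Our $K_0$ depends on the utilities, and we give no bound on it.

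## 2 The case of bounded capacities

In most applications no one wants more than a few units, say $\sigma$, although there may be many agents and many kinds of items. Here our construction needs no replication. There is an EF1 assignment that misses the supply of each item by at most $2\sigma+1$ units, however many agents and items there are. After deleting at most one unit per agent, it is a competitive allocation (Proposition 1). This extends Budish's approximate equilibrium to a manna that cannot be disposed of.

**A numerical example.** Identical agents share units of one chore:

| units $k$ | 0 | 1 | 2 | 3 | $k\ge4$ |
|---|---|---|---|---|---|
| $u(k)$ | $0$ | $-2$ | $-2$ | $-1$ | $-k$ |

Take a negative price and budgets scattered around zero. An agent whose budget is nonnegative demands nothing. The others must work, and demand three units. They envy the idle agents, and no deletion helps.

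After loading, the bundles have one or four units. An agent with four deletes one and reaches $-1>u(1)$, so EF1 holds. Efficiency is lost, but in this example no large EF1 allocation is efficient (Proposition 2).

**Contents.** Section 3 discusses earlier work and Section 4 sets up the model. Section 5 states the Theorem, and Section 6 the two propositions. The proofs are in Section 7.

## 3 Related literature

1. EF1 allocations exist for monotone utilities [16], for additive utilities of any sign [2], and for doubly monotone utilities [9]. They exist for two agents with arbitrary utilities, and for Boolean utilities [6]. Bhaskar, Kumar, Pandit and Rakshitha [8] add identical three-valued utilities, and three agents with separable single-peaked utilities.

2. Topological methods give a weaker property, which allows a deletion from *both* bundles. They require a sign condition on utilities [10], or identical agents or a prime-power number of agents [14]. Dupré la Tour [13] shows that without monotonicity EF1 is incompatible with bundles of equal size. These results concern unreplicated problems, so ours neither implies them nor follows from them.

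3. The closest work is Budish's [12]. He allows arbitrary preferences, but his prices are nonnegative and items of price zero may remain unallocated. We take from him the almost equal budgets and the argument for positive budgets. Random budgets, which smooth demand, are developed for the same setting in [20]. For additive bads, EF1 and efficiency are compatible [17]; an earlier result duplicated a few chores [1].

4. Putting prices in the unit ball, with a dividend that vanishes on its boundary, is a device of Bergstrom [7]; see also Mas-Colell [18]. Our Fair Share is a variant of the AnyPrice share [3]. The rounding in Proposition 1 is the method of Beck and Fiala [5] and Bárány and Grinberg [4], brought to assignment problems in [19]. The loading rule, the ordering by wealth and the treatment of unbounded demands are, as far as we know, new.

5. Our proof gives no efficient algorithm. Already for divisible linear bads, computing a competitive equilibrium with given incomes is CLS-complete [15].

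## 4 The model

There is a set $N$ of $n$ agents and a set $A$ of $m$ items, each item available in one or more units. A *bundle* is a vector $x\in X=\mathbb Z_+^A$, and its size is $|x|=\sum_a x_a$. We write $e_a$ for one unit of $a$, and $\|\cdot\|$ for the Euclidean norm.

Agent $i$ has an arbitrary utility function $u_i:X\to\mathbb Z$. The manna is $\Omega\in X$, with $\Omega_a\ge1$ for all $a$, and $\omega=\Omega/n$ is the manna per head. A *problem* is $\mathcal P=(N,A,u,\Omega)$. Its *$K$-replica* has $K$ copies of each agent and manna $K\Omega$.

An *assignment* gives a bundle $z_i$ to each agent. It is an *allocation* if these bundles add up to the manna.

**Definition 1.** *Agent $i$, holding $x$,* accepts *the bundle $y$ if one of the following holds:*

- $u_i(x)\ge u_i(y)$;
- $u_i(x-e_a)\ge u_i(y)$ *for some $a$ with* $x_a>0$;
- $u_i(x)\ge u_i(y-e_a)$ *for some $a$ with* $y_a>0$.

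*An assignment is* EF1 *if every agent accepts the bundle of every other.*

**Definition 2.** *A* fractional division *gives each agent $i$ a finitely supported lottery $\pi_i$ on $X$, such that the expected bundles add up to $\Omega$. It is* EF1 *if agent $i$, holding $x$, accepts $y$ for all $x\in\operatorname{supp}\pi_i$, all $y\in\operatorname{supp}\pi_j$, and all $i,j$, including $i=j$.*

This is an ex post requirement: it applies to every pair of realizations.

Equal split need not be a bundle, so we define a substitute. Call the integer $v$ *secure* for $i$ if $\omega$ lies in the interior of the convex hull of $\{x:u_i(x)\ge v\}$. Equivalently, at every nonzero price vector some bundle worth at least $v$ is strictly cheaper than $\omega$. The *Fair Share* $s_i$ is the largest secure level. It is the same in all replicas.

An assignment or fractional division *guarantees Fair Share up to one item* if every bundle that $i$ may hold is worth at least $s_i$ to her, either as it stands or after one unit is deleted.

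**Lemma 1.** *The levels $s_i$ are well defined. There are finite sets $Y_i\subset\{x:u_i(x)\ge s_i\}$ and a number $\kappa$, with $0<\kappa\le\min_a\omega_a$, such that*
$$\min_{y\in Y_i}p\cdot y\le p\cdot\omega-\kappa\|p\|\qquad\text{for all }i\in N,\ p\in\mathbb R^A.\tag{1}$$

**Proof.** For an integer $k>|\omega|$, the point $\omega$ is interior to the simplex with vertices $0$ and $ke_a$, $a\in A$. So some level is secure. A set whose hull contains $\omega$ includes a bundle of size at most $|\omega|$, and there are finitely many such bundles. So secure levels are bounded above, and a largest one exists.

Take a small simplex around $\omega$ inside the hull of $\{u_i\ge s_i\}$. Write each of its vertices as a finite convex combination of bundles in that set, and let $Y_i$ collect the bundles used. Choose $\kappa>0$ so that the ball of radius $\kappa$ around $\omega$ lies in the hull of every $Y_i$. This gives (1). The ball lies in $\mathbb R^A_+$, so $\kappa\le\omega_a$ for all $a$. ∎

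## 5 Main result

**Theorem.** *Let $\mathcal P$ be any problem.*

*i) It has a fractional division that is EF1 and guarantees Fair Share up to one item.*

*ii) There is an integer $K_0\ge1$ such that, for every positive multiple $K$ of $K_0$, the $K$-replica has an allocation with both properties. This allocation uses at most $n+m$ distinct bundles.*

*iii) There is a constant $C$ such that, for every $K$, the $K$-replica has an assignment with both properties whose total differs from $K\Omega$ by at most $C$ units.*

Thus no counterexample to the existence of EF1 allocations can survive all replications.

*Remark 1.* Integer values are no restriction within one finite problem, since only rankings matter. They do restrict how rankings extend to unboundedly large bundles, and we use this in Step 4 of the proof. For real-valued utilities and any $\gamma>0$, apply the Theorem to $\lfloor u_i/\gamma\rfloor$. This gives EF1 up to an additive error $\gamma$.

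*Remark 2.* The proof has three regimes, governed by the budget. If it is large enough, no one is loaded, and envy is removed by a deletion from the envied bundle. If it is negative or close to zero, everyone is loaded, and envy is removed by a deletion from one's own bundle. In between, the poorer agents use the first kind of deletion and the richer ones the second.

## 6 Bounded capacities

Agent $i$ has *capacity* $\sigma$ if $u_i(x)>u_i(y)$ whenever $|x|\le\sigma<|y|$. Her ranking of the bundles of size at most $\sigma$ is unrestricted. Call a profile of bundles *trade-free* if no nonempty group of agents can redistribute its own bundles so that each member is strictly better off. This is weaker than Pareto efficiency, and equivalent to it when preferences are strict.

**Proposition 1.** *Suppose all agents have capacity $\sigma$ and $|\Omega|<\sigma n$. There is an EF1 assignment $z$ that guarantees Fair Share up to one item and satisfies*
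$$\Big|\sum_{i}z_{ia}-\Omega_a\Big|\le2\sigma+1\qquad\text{for all }a\in A.$$
*Moreover there are a price vector $p$, budgets $b_i$ and bundles $x_i$ such that:*

- *$x_i$ maximizes $u_i$ on $\{y\in X:p\cdot y\le b_i\}$;*
- *either $z_i=x_i$, or $z_i=x_i+e_a$ for an item $a$ with $p_a<0$.*

*In particular the profile $(x_i)$ is trade-free.*

A loaded agent may hold $\sigma+1$ units, one more than her capacity. If overallocation is forbidden and each $\Omega_a$ exceeds $2\sigma+1$, apply the Proposition after removing $2\sigma+1$ units of each item. The resulting EF1 assignment leaves at most $4\sigma+2$ units of each item unallocated.

One cannot ask that $z$ itself be trade-free, even when a clearing error proportional to $n$ is tolerated.

**Proposition 2.** *In the example of Section 2, let $n$ agents share $2n$ units. No EF1 assignment whose total lies strictly between $n$ and $3n-6$ is trade-free.*

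## 7 Appendix: Proofs

### 7.1 Theorem: statement i)

Take $Y_i$ and $\kappa$ from Lemma 1. Fix an integer $R\ge0$ at least as large as the size of every bundle in $\bigcup_iY_i$, and set
$$\eta=\frac{\kappa}{8|\omega|}.$$
Prices vary in the ball $D=\{p\in\mathbb R^A:\|p\|\le1\}$. The top budget at price $p$ is
$$W(p)=p\cdot\omega+\kappa(1-\|p\|).$$
Note that $-\|\omega\|\le W(p)\le\|\omega\|+\kappa$ on $D$.

**Step 1.** *If $W(p)\le\kappa/2$, some item has price at most $-2\eta$.*

Let $\nu=\max\{0,\max_a(-p_a)\}$, and let $S$ be the sum of the positive coordinates of $p$. Since $\omega_a\ge\kappa$ for all $a$,
$$p\cdot\omega\ge\kappa S-\nu|\omega|,\qquad\|p\|\le S+m\nu,\qquad\kappa m\le|\omega|.$$
Hence $W(p)\ge\kappa-2\nu|\omega|$. So $W(p)\le\kappa/2$ implies $\nu\ge\kappa/(4|\omega|)=2\eta$.

Write $r_+=\max\{r,0\}$. On the closed set $\{W\le\kappa/2\}$ we can therefore define a continuous probability vector on $A$:
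$$\rho_a(p)=\frac{(-p_a-\eta)_+}{\sum_{b\in A}(-p_b-\eta)_+}.$$
It is supported on items of price below $-\eta$. Set also
$$\lambda(p)=\min\Big\{1,\Big(\frac{4W(p)}{\kappa}-1\Big)_+\Big\}.$$
Then $\lambda>0$ implies $W>\kappa/4$, and $\lambda<1$ implies $W<\kappa/2$. The vector $(1-\lambda)\rho$, taken to be zero where $\lambda=1$, is continuous on $D$.

**Step 2.** *The market with tax rate $\delta$.*

Fix $\delta\in(0,1]$. The *cost* of a bundle is
$$c(x)=p\cdot x+\varphi(|x|),\qquad\text{where }\varphi(k)=\delta\big((k-R)_+\big)^2.$$
The tax $\varphi$ is nonnegative and convex. It vanishes on $[0,R]$ and satisfies $\varphi(k+1)-\varphi(k)\le\delta(2k+1)$.

Since $p\cdot x\ge-|x|$ on $D$, there is $L=L(\delta)\ge1$ such that, for every $p\in D$, all bundles of cost at most $W(p)$ have size at most $L$. Set
$$\varepsilon=\min\Big\{\frac{\kappa}{8L},\frac{\eta}{2}\Big\},\qquad b(t)=W(p)-\varepsilon(1-t)\quad\text{for }t\in[0,1].$$

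By (1), some $y\in Y_i$ has $c(y)=p\cdot y\le W(p)-\kappa\le b(0)$. So the budget set $\{x:c(x)\le b(t)\}$ is finite and nonempty. Let the *demand* $x_i(p,t)$ maximize $u_i$ on it. Break ties in favor of smaller size, and then by a fixed enumeration of $X$. We have
$$u_i(x_i(p,t))\ge s_i.\tag{2}$$

Define the lottery $\pi_i(p)$ by drawing $t$ uniformly from $[0,1)$.

- If $t<\lambda(p)$, the agent is *unloaded* and holds $x_i(p,t)$.
- If $t\ge\lambda(p)$, she is *loaded*. Draw an item $a$ from $\rho(p)$; she holds $x_i(p,t)+e_a$.

This lottery has finite support.

**Step 3.** *For each $\delta$, some price clears the market exactly.*

The expected excess demand per head is
$$Z(p)=\frac1n\sum_{i\in N}\int_0^1x_i(p,t)\,dt+(1-\lambda(p))\rho(p)-\omega.$$

Fix $p$. For all but finitely many $t$, no bundle of size at most $L$ costs exactly $b(t)$. For such $t$ the budget set, hence the demand, is locally constant in $p$. Demands have size at most $L$, so $Z$ is continuous by dominated convergence.

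Let $\Pi$ be the Euclidean projection on $D$. By Brouwer's theorem there is $p\in D$ with $p=\Pi(p+Z(p))$, that is,
$$(p'-p)\cdot Z(p)\le0\qquad\text{for all }p'\in D.$$
Suppose $Z(p)\ne0$. Taking $p'=Z(p)/\|Z(p)\|$ gives $p\cdot Z(p)\ge\|Z(p)\|>0$, which forces $\|p\|=1$. Then $W(p)=p\cdot\omega$, so every demand $x$ satisfies $p\cdot x\le c(x)\le p\cdot\omega$. Loads have negative prices. Therefore $p\cdot Z(p)\le0$, a contradiction.

So $Z(p)=0$, and the lotteries $\pi_i(p)$ form a fractional division. Choose one such price $p(\delta)$ for each $\delta$.

**Step 4.** *For some $\delta$, every demand $x$ at the price $p(\delta)$ satisfies*
$$\delta(2|x|+1)\le\eta/2.\tag{3}$$

Suppose not. Take $\delta_k\to0$, with prices $p^k=p(\delta_k)$ and demands $x^k$ that violate (3). Passing to a subsequence, we may assume that all the $x^k$ are demands of one agent $i$, and that $p^k\to p^*$.

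Market $k$ clears and loads are nonnegative. So the expected size of $i$'s demand is at most $|\Omega|$, and one of her demands has size at most $|\Omega|$. Along a further subsequence, this demand is one and the same bundle $w$ for all $k$.

The violation of (3) implies $|x^k|\to\infty$ and $\liminf\delta_k|x^k|\ge\eta/4$. Thus the tax per unit on $x^k$ has lower limit at least $\eta/4$. The cost of $x^k$ is at most $\|\omega\|+\kappa$, so
$$\limsup_k\frac{p^k\cdot x^k}{|x^k|}\le-\frac\eta4.$$
Since $|(p^k-p^*)\cdot x^k|\le\|p^k-p^*\|\,|x^k|$, it follows that $p^*\cdot x^k\to-\infty$. After discarding finitely many terms,
$$p^*\cdot x^\ell<-\|\omega\|-\kappa\qquad\text{for all }\ell.$$

Fix $\ell$. As $k\to\infty$, the cost of $x^\ell$ in market $k$ tends to $p^*\cdot x^\ell$. Every budget in every market is at least $-\|\omega\|-\kappa$. Hence:

$(*)$ for all large $k$, the bundle $x^\ell$ is affordable at every budget of market $k$.

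The bundle $w$ is a demand of $i$ in those markets, so $u_i(x^\ell)\le u_i(w)$. The integers $u_i(x^\ell)$ are therefore bounded above. Choose $\ell$ at which they reach their maximum.

For large $k$, the bundle $x^\ell$ is affordable by $(*)$, is at least as good as $x^k$, and is strictly smaller than $x^k$. This contradicts the choice of $x^k$ as a demand, and proves Step 4.

From now on fix such a $\delta$ and the price $p=p(\delta)$. Call a bundle *held* if it lies in the support of some $\pi_i$.

**Step 5.** *The division is EF1.*

We first record two facts about costs.

*Fact A. A bundle held by a loaded agent costs at most $b(0)$.*

It has the form $x+e_a$, where $x$ is a demand and $p_a<-\eta$. By (3),
$$c(x+e_a)\le c(x)-\eta+\delta(2|x|+1)\le W-\eta/2\le b(0).$$

An unloaded agent holds a bundle of cost at most $b(t)$, with $t<\lambda$. Together with Fact A, this shows that **every held bundle costs at most $b(\lambda)$**.

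*Fact B. Suppose $\lambda>0$, and a held bundle $y$ costs more than $b(0)$. Then $c(y-e_a)\le b(0)$ for some $a$ with $y_a>0$.*

Here $W>\kappa/4$ and $\varepsilon\le\kappa/8$, so $c(y)>\kappa/8$. In particular $y\ne0$. Also $c(y)\le W$, so $|y|\le L$. Because $\varphi$ is convex with $\varphi(0)=0$,
$$\sum_{a:\,y_a>0}y_a\big[c(y)-c(y-e_a)\big]=p\cdot y+|y|\big[\varphi(|y|)-\varphi(|y|-1)\big]\ge c(y).$$
So deleting some unit lowers the cost by at least $c(y)/|y|\ge\kappa/(8L)\ge\varepsilon$. The resulting cost is at most $W-\varepsilon=b(0)$.

Now take an agent $i$ with draw $t$ and demand $x=x_i(p,t)$, and any held bundle $y$.

- *She is loaded.* Her budget is $b(t)\ge b(\lambda)\ge c(y)$, so $u_i(x)\ge u_i(y)$. She holds $x+e_a$, and accepts $y$ by deleting her load.
- *She is unloaded.* Then $\lambda>0$ and she holds $x$. If $c(y)\le b(0)$, then $y$ is affordable and $u_i(x)\ge u_i(y)$. Otherwise some $y-e_a$ is affordable by Fact B, and $u_i(x)\ge u_i(y-e_a)$.

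The division is therefore EF1. By (2) it guarantees Fair Share up to one item. ∎

### 7.2 Theorem: statements ii) and iii)

Let $\Sigma$ be the finite set of pairs $(i,x)$ with $x\in\operatorname{supp}\pi_i$. Consider the system, in nonnegative unknowns $\theta_{ix}$ indexed by $\Sigma$,
$$\sum_x\theta_{ix}=1\quad(i\in N),\qquad\sum_{i,x}\theta_{ix}\,x=\Omega.\tag{4}$$
Its solutions form a polytope, which is nonempty by statement i). There are $n+m$ equations, with integer data. So a vertex $\theta$ is rational and has at most $n+m$ positive coordinates. Let $K_0$ be a common denominator of these coordinates.

If $K_0$ divides $K$, give the bundle $x$ to $K\theta_{ix}$ copies of agent $i$. By (4) this is an allocation of $K\Omega$. It uses only pairs in $\Sigma$, so it is EF1 and guarantees Fair Share up to one item. This proves ii).

For general $K$, write $K=qK_0+r$ with $0\le r<K_0$. Treat $qK_0$ copies of the problem as above. Give each remaining copy of $i$ any bundle in $\operatorname{supp}\pi_i$. Both properties still hold. If $s$ is the largest size of a held bundle, the total error is at most $K_0(ns+|\Omega|)$ units. This proves iii). ∎

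### 7.3 Proposition 1

The point $\omega$ is interior to the simplex $\{y\ge0:|y|\le\sigma\}$, whose vertices are bundles. So the lowest utility of a bundle of size at most $\sigma$ is secure. By the capacity assumption, every bundle worth at least $s_i$ has size at most $\sigma$.

We can therefore run the construction of Section 7.1 with $R=\sigma$. By (2), all demands have size at most $\sigma$. All held bundles have size at most $s=\sigma+1$.

**Rounding.** Start from the solution $\theta_{ix}=\pi_i(x)$ of (4). Call a variable *floating* if it lies in $(0,1)$. Call item $a$ *active* if the sum of $x_a$ over all floating pairs $(i,x)$ exceeds $2s$.

Suppose $F>0$ variables are floating. An agent with one floating variable has at least two, so there are at most $F/2$ such agents. The bundles of the floating pairs have total size at most $sF$, so fewer than $F/2$ items are active. The equations of these agents and items number fewer than $F$.

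Hence we can move the floating variables along a nonzero direction that preserves these equations, until one of them reaches $0$ or $1$. Repeat until no variable is floating. Each agent then has exactly one variable equal to $1$, and this defines $z_i$.

An item that is inactive stays inactive. Its total equals $\Omega_a$ up to the first moment at which it is inactive. From then on, each variable floating at that moment changes by less than $1$, so the total changes by less than $2s$. The error is an integer, so it is at most $2s-1=2\sigma+1$.

Each $z_i$ lies in $\operatorname{supp}\pi_i$. So $z$ is EF1 and guarantees Fair Share up to one item.

**Prices.** For each $i$ choose a draw $t_i$, and a load if there is one, that produce $z_i$. Set $x_i=x_i(p,t_i)$ and $b_i=b(t_i)$. The demand $x_i$ is untaxed, so $p\cdot x_i\le b_i$.

A bundle $y$ that $i$ strictly prefers to $x_i$ has size at most $\sigma$, so it is untaxed too. It is not affordable, which gives
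$$p\cdot y>b_i\ge p\cdot x_i.$$
Thus $x_i$ maximizes $u_i$ on the linear budget set. If a group could redistribute its bundles $x_i$ to the strict advantage of each member, summing these inequalities over the group would give a contradiction. ∎

### 7.4 Proposition 2

Take an EF1 assignment whose total exceeds $n$. Some agent holds at least two units. Her utility is negative, and remains so after a deletion, so she does not accept an empty bundle. Hence every agent holds at least one unit.

If at most two agents hold one unit and at most two hold two units, the total is at least $3n-6$. When the total is smaller, three agents therefore hold the same number $k\in\{1,2\}$ of units. They can regroup their units into $k$ bundles of three and $3-k$ empty bundles. Each of them moves from $-2$ to either $-1$ or $0$. ∎
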